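\documentclass[11pt,a4paper]{amsart}
\usepackage{amsthm,amsmath,amssymb,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\Omega}
\newcommand{\de}{\partial}
\newcommand{\ov}{\overline{v}}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[HJB equations in invariant domains]{On the large time behavior of Hamilton-Jacobi-Bellman equations in arbitrary invariant domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Hamilton-Jacobi-Bellman equations in an arbitrary domain which is invariant for the controlled diffusion, assuming ellipticity only in the interior. In place of a sign condition on the drift at the boundary, we ask that the ergodic constant be insensitive to the running cost near the boundary. We prove that all solutions with bounded initial data then converge to the same corrector, after subtraction of a function of time which may be at unbounded distance from a linear one. In smooth domains the assumption follows from an inequality involving the Lyapunov exponents of the boundary dynamics. In the whole space we obtain the convergence of the relative value iteration for every near-monotone cost. We also address a question of Castorina, Cesaroni and Rossi, by showing that the Lipschitz continuity of the corrector up to the boundary is governed by the normal drift.
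\end{abstract}
\maketitle

\section{Introduction}\label{intro}

This paper deals with the behavior for large times of the solutions to
\begin{equation}\label{eq}
u_t+H[u]=0,\quad x\in\om,\ t>0,\qquad\quad
H[u]:=\sup_{\alpha\in A}\big(-L_\alpha u-l(x,\alpha)\big),
\end{equation}
with a bounded initial datum $u_0$. Here $\om\subseteq\R^N$ is any connected open set and
\[
L_\alpha u:=\tr\big(a(x,\alpha)D^2u\big)+b(x,\alpha)\cdot Du .
\]
The matrix $a$ is positive definite at each point of $\om$. Near $\de\om$ the coefficients may degenerate or blow up, as long as the controlled diffusions remain in $\om$, so that no datum is prescribed there. We write $x\to\de\om$ when $x$ leaves every compact subset of $\om$; in particular $\om=\R^N$ is allowed.

Castorina, Cesaroni and Rossi \cite{ccr}, building on \cite{bcr}, treated bounded smooth domains in which every control drives the state away from the boundary. If $d$ is the distance from $\de\om$ and $a=\sigma\sigma^T$, their condition is that, near $\de\om$ and for all $\alpha$,
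\begin{equation}\label{ccrcond}
|\sigma^TDd|\leq B\,d^\beta,\qquad L_\alpha d\geq k_0\,d^\gamma,\qquad\text{with } k_0>0,\quad 0\leq\gamma<2\beta-1\leq1 .
\end{equation}
They showed that the ergodic problem $H[\chi]=c$ has a bounded solution, the corrector, and that $u+ct-\chi$ tends uniformly to a constant. They also asked when $\chi$ is Lipschitz continuous up to $\de\om$. Condition \eqref{ccrcond} fails as soon as the normal drift vanishes linearly at the boundary, as it does in population models, or if a single control attracts the state to the boundary. In the latter situation the running cost decides whether optimal trajectories escape, so a general criterion has to involve $l$.

We define the ergodic constant by
\begin{equation}\label{defc}
c:=\inf\big\{k\in\R\ :\ H[v]\leq k\text{ in }\om\text{ for some }v\in C^2(\om)\text{ bounded from above}\big\}.
\end{equation}
Our main assumption, stated precisely in \eqref{T}, is that \emph{$c$ does not feel the boundary}: for some $\eps>0$, lowering the cost by $\eps$ outside a large compact set has an arbitrarily small effect on $c$. We prove that the large time behavior then does not feel the boundary either. Namely, there is a solution $\chi$ of $H[\chi]=c$ such that, for every bounded continuous $u_0$ and every $x_0\in\om$,
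\[
u(x,t)-u(x_0,t)\to\chi(x)-\chi(x_0),\qquad u_t(x,t)\to-c\qquad\text{as }t\to+\infty,
\]
locally uniformly in $x$; see Theorem \ref{main}. For a single control and a bounded cost, the assumption is equivalent to positive recurrence (Remark \ref{linear}). The theorem is thus a fully nonlinear counterpart of the ergodic theorem for diffusions. Its form cannot be improved in general: $u+ct$ may be unbounded, and without the assumption even $u/t$ may have no limit (Remark \ref{examples}).

Two consequences seem worth singling out. In a smooth invariant domain, convergence holds whenever the optimal average cost $-c$ is smaller than the cost of every stationary regime on $\de\om$ with nonpositive normal Lyapunov exponent (Corollary \ref{smooth}). The dynamics along the boundary can be arbitrarily degenerate, and some controls can be attracting. Next, the relative value iteration of ergodic control converges for every near-monotone cost, with controlled diffusion and with no further stability hypothesis (Corollary \ref{rvi}).

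We also take up the regularity question of \cite{ccr}, in every dimension. If $\gamma=0$ in \eqref{ccrcond}, then $\chi$ is Lipschitz continuous, provided the derivatives of the coefficients blow up no faster than their H\"older exponents suggest. If instead $L_\alpha d$ vanishes on $\de\om$ for one control, Lipschitz continuity fails for every nontrivial nonnegative smooth cost with compact support (Theorem \ref{lip}). We do not settle the intermediate case, in which $L_\alpha d$ vanishes on a proper part of the boundary.

Let us compare with earlier work. In the periodic case, convergence was proved in \cite{bs} for uniformly parabolic equations and in \cite{cgmt,ln} for degenerate ones. Noncompact state spaces are treated in \cite{bc,cfp} under Lyapunov or dissipativity conditions on all the controls, and in \cite{ich,is} for Hamiltonians with superlinear growth in the gradient, which we do not consider. The closest results concern near-monotone costs. For countable Markov chains a convergence theorem for the value iteration is due to Cavazos-Cadena \cite{cav}. For diffusions in $\R^N$ controlled through the drift, convergence is obtained in \cite{abk} under an integrability assumption on the corrector; see also \cite{ab}, and \cite{ara} for the open problems in this subject.

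The main difficulty is that $u+ct-\chi$ is in general bounded neither in space nor in time, so the usual comparison with the corrector gives no compactness. We never compare with the corrector, whose existence comes out at the end of the proof. Instead, convexity lets us reflect an almost critical subsolution into an almost critical supersolution, and the Harnack inequality keeps $u$ between time-dependent translates of these two barriers. Limits of $u$ are then shown to be monotone in time by a sliding argument, in the spirit of the proof of the renewal theorem in \cite{efp}. Definition \eqref{defc} is modeled on the generalized eigenvalues of \cite{br}. The use of boundary Lyapunov exponents comes from stochastic persistence \cite{ben}, and weighted gradient bounds near a singular boundary appear in \cite{lp}.

Section \ref{hyp} lists the assumptions. In Section \ref{lyap} we construct the barriers and give sufficient conditions for \eqref{T}. Section \ref{cauchy} contains the existence theorem and the estimates that are uniform in time. The Lipschitz question is treated in Section \ref{bdry}, which is independent of the rest, and the convergence theorem is proved in Section \ref{conv}.

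\section{Assumptions and notations}\label{hyp}

The following hypotheses are always in force. The control set $A$ is a compact metric space. The coefficients $a,b,l$ are continuous in $\om\times A$ and locally H\"older continuous in $x$, uniformly in $\alpha$. The matrix $a$ is symmetric and positive definite, and $l$ is bounded from below. The invariance of $\om$ is expressed by the existence of $\Phi\in C^2(\om)$ and $C_\Phi\geq0$ such that
\begin{equation}\label{inv}
\Phi\geq1,\qquad \lim_{x\to\de\om}\Phi(x)=+\infty,\qquad L_\alpha\Phi\leq C_\Phi\Phi\quad\text{for all }\alpha\in A .
\end{equation}
For instance, $\Phi=1+|x|^2$ works in $\R^N$ if $\sqrt a$ and $b$ grow at most linearly.

With $c$ given by \eqref{defc}, the main assumption reads
\begin{equation}\label{T}\tag{T}
\begin{array}{c}
c>-\infty,\text{ and there is }\eps>0\text{ such that for every }\eta>0\\[2pt]
\text{one can find }v\in C^2(\om),\text{ bounded from above, with}\\[2pt]
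\displaystyle H[v]\leq c+\eta\ \text{ in }\om,\qquad \limsup_{x\to\de\om}H[v](x)\leq c-\eps .
\end{array}
\end{equation}
By It\^o's formula, the long run average cost of any control is at least $-c$. Replacing $l$ by $l+c$ and $u$ by $u+ct$, we can and will assume $c=0$ in the proofs of Sections \ref{lyap}, \ref{cauchy} and \ref{conv}. Smooth functions are dense in $C^2(\om)$ for the Whitney topology. Hence the functions in \eqref{T}, and the function $V$ of Proposition \ref{criteria} below, can be taken smooth after a small change of the constants.

Solutions are classical throughout. For linear operators with locally bounded, locally uniformly elliptic, measurable coefficients, we use the strong maximum principle and the Krylov-Safonov Harnack and weak Harnack inequalities, see \cite{gt,lieb}. For Bellman operators we use the solvability of the Dirichlet problem in smooth subdomains and the interior $C^{2+\theta,1+\theta/2}$ estimates, see \cite{lieb,saf}. By these estimates, locally bounded sequences of solutions are precompact in $C^{2,1}_{\rm loc}$.

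Given $w$, choose a Borel function $\alpha(x,t)$ attaining the supremum in $H[w]$. We call $\cL=L_{\alpha(x,t)}$ an \emph{optimal operator} for $w$. It satisfies
\begin{equation}\label{lin}
\cL(w-v)\leq H[v]-H[w]\qquad\text{for every }v\in C^2(\om).
\end{equation}

\begin{lemma}\label{mp}
Let $K\subset\om$ be compact, possibly empty. Let $w\in C(\om\times[t_0,t_1])$ be bounded from above and satisfy $w_t\leq\sup_\alpha L_\alpha w$ in $(\om\setminus K)\times(t_0,t_1]$. Then the supremum of $w$ equals its supremum over $(\om\times\{t_0\})\cup(K\times[t_0,t_1])$.
\end{lemma}

\begin{proof}
For $\delta>0$ the function $w-\delta e^{(C_\Phi+1)t}\Phi$ attains its maximum. By \eqref{inv} this cannot happen in $(\om\setminus K)\times(t_0,t_1]$. Let $\delta\to0$.
\end{proof}

By \eqref{lin}, the lemma applies to the difference of a subsolution of \eqref{eq} bounded from above and a supersolution bounded from below.

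\section{Barriers and Lyapunov functions}\label{lyap}

The first lemma adapts the vanishing discount argument for near-monotone costs, see \cite{abg}.

\begin{lemma}\label{disc}
Let $c=0$. Let $\psi\in C^\infty(\om)$ be bounded from above and satisfy $H[\psi]\leq-\eps<0$ outside a compact set $K\neq\emptyset$. Then there exist $k\geq0$ and $\chi_0\in C^2(\om)$ such that
\[
\chi_0\geq\psi,\qquad H[\chi_0]=k\quad\text{in }\om .
\]
If $k=0$, then \eqref{T} holds, with functions $v$ such that $v-\psi$ is bounded.
\end{lemma}

\begin{proof}
Take smooth functions $0\leq\zeta_n\leq1$, each equal to $1$ outside a compact set, and vanishing on any given compact set for large $n$. For $n\geq\eps$ put
\[
l_n:=\min\{l+L_\alpha\psi,\,n\}-\tfrac\eps2\zeta_n .
\]
Then $-C\leq l_n\leq n$ with $C$ independent of $n$, and $l_n\geq\eps/2$ outside $K$. Solving Dirichlet problems along an exhaustion of $\om$, with constants as barriers, we find a bounded solution $w_n\geq-Cn$ of
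\[
\tfrac1n w_n+\sup_{\alpha\in A}(-L_\alpha w_n-l_n)=0\quad\text{in }\om .
\]
Set $k_n:=-\frac1n\inf w_n\leq C$. We have
\begin{equation}\label{subn}
H[\psi+w_n]\leq-\tfrac1nw_n-\tfrac\eps2\zeta_n\leq k_n-\tfrac\eps2\zeta_n .
\end{equation}
Since $c=0$, this gives $k_n\geq0$.

Let $f:=\min\{\min_Kw_n,\,n\eps/2\}-w_n$. Then $f\leq0$ in $K$, and $\frac1nf\leq\sup_\alpha L_\alpha f$ outside $K$. Lemma \ref{mp}, applied to $e^{t/n}f$ for $t\in[0,1]$, yields $e^{1/n}\sup f\leq\max\{\sup f,0\}$, that is, $f\leq0$. As $\inf w_n\leq0$, it follows that $w_n$ attains its infimum in $K$.

The functions $w_n-\inf w_n$ are thus nonnegative and vanish somewhere in $K$. They solve linear equations whose coefficients and right-hand sides are locally bounded, uniformly in $n$. By the Harnack inequality they are locally bounded. Along a subsequence, $k_n\to k$ and $\psi+w_n-\inf w_n\to\chi_0$ in $C^2_{\rm loc}$, and $(k,\chi_0)$ has the required properties. The last assertion follows from \eqref{subn}.
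\end{proof}

The next lemma is the only place where \eqref{T} enters the proof of the main theorem.

\begin{lemma}\label{barriers}
Assume \eqref{T} and $c=0$. There exist $\eps>0$ and a compact set $K_0\neq\emptyset$ with the following property. For every $\eta>0$ there are functions $v_\eta\leq0\leq\ov_\eta$ in $C^2(\om)$ and a compact set $K_\eta\supset K_0$ such that
\begin{gather}
H[v_\eta]\leq\eta,\qquad H[\ov_\eta]\geq-\eta\qquad\text{in }\om,\label{b1}\\
H[v_\eta]\leq-\eps,\qquad H[\ov_\eta]\geq\eps\qquad\text{in }\om\setminus K_\eta,\label{b2}\\
\inf_{\om\setminus K_0}H[\ov_\eta]>0.\label{b3}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{T} there is $\eps>0$ such that, for each $\delta>0$, some smooth $\psi_\delta\leq0$ satisfies $H[\psi_\delta]\leq\delta$ in $\om$ and $H[\psi_\delta]\leq-\eps$ outside a compact set $K^\delta\neq\emptyset$. Let $K_0:=K^1$. For $\lambda:=2\delta/\eps<1$ set $v:=(1-\lambda)\psi_\delta+\lambda\psi_1$. The convexity of $H$ gives
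\begin{equation}\label{three}
H[v]\leq\delta+\lambda\ \text{ in }\om,\qquad H[v]\leq-\delta\ \text{ outside }K_0,\qquad H[v]\leq-\eps\ \text{ outside }K_0\cup K^\delta .
\end{equation}

Since $H[0]\leq-\inf l$, we can fix $\theta\in[\frac12,1)$, independent of $\delta$, such that $(1-\theta)H[0]\leq\eps/4$. Then $H[\theta v]\leq-\eps/4$ outside $K_0\cup K^\delta$. Lemma \ref{disc} provides $\chi_0\geq\theta v$ with $H[\chi_0]\geq0$. Define $\ov\geq0$ by
\[
\chi_0=\theta v+(1-\theta)\ov .
\]
By convexity again, $H[\ov]\geq-\frac{\theta}{1-\theta}H[v]$, where $\frac\theta{1-\theta}\geq1$. In view of \eqref{three}, the pair $(v,\ov)$ satisfies \eqref{b1}--\eqref{b3} once $\delta$ is small enough.
\end{proof}

We turn to conditions under which \eqref{T} can be checked.

\begin{proposition}\label{criteria}
Let $c>-\infty$. Then \eqref{T} holds if some $V\in C^2(\om)$, $V\geq1$, satisfies one of the following conditions:
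\begin{itemize}
\item[(a)] $\sup_\alpha L_\alpha V\to-\infty$ as $x\to\de\om$;
\item[(b)] $L_\alpha(V^2)\leq CV$ in $\om$ for all $\alpha$, and $\limsup_{x\to\de\om}H[-V]<c$.
\end{itemize}
\end{proposition}

\begin{proof}
In case (a), take $v$ almost optimal in \eqref{defc}. Since $H[v-\theta V]\leq H[v]+\theta\sup_\alpha L_\alpha V$, the function $v-\theta V$ is as in \eqref{T} for small $\theta>0$.

In case (b), let $H[-V]\leq-\eps$ outside a compact set $K\neq\emptyset$, and let $(k,\chi_0)$ be given by Lemma \ref{disc} with $\psi=-V$. We must show that $k=0$. Suppose that $k>0$, and take $v$ bounded from above with $H[v]\leq k/3$. A partition of unity yields a convex combination $(L^*,l^*)$ of the pairs $(L_\alpha,l(\cdot,\alpha))$, with weights smooth in $x$, such that $L^*\chi_0+l^*\leq-2k/3$. Setting $Y:=\chi_0-v$ and $Z:=\chi_0+V$, we have
\[
Y\geq-C'V,\quad L^*Y\leq-k/3\ \text{ in }\om,\qquad\quad Z\geq0,\quad L^*Z\leq-\eps\ \text{ outside }K .
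\]

Let $X_s$ be the diffusion generated by $L^*$ and started at $x\notin K$. It stays in $\om$ by \eqref{inv}. If $\tau$ is its hitting time of $K$, It\^o's formula gives $\eps\,\E\tau\leq Z(x)$. Moreover
\[
(\de_s+L^*)\frac{V^2}{1+s}\leq\frac{CV}{1+s}-\frac{V^2}{(1+s)^2}\leq\frac{C^2}4 .
\]
Hence $\E[V^2(X_{\tau'})/(1+\tau')]\leq C_x:=V^2(x)+\frac{C^2}4\E\tau$ for every bounded stopping time $\tau'\leq\tau$. In particular, the variables $V(X_{\tau'})$ with $\tau'\leq s\wedge\tau$ are uniformly integrable. By localization and Fatou's lemma,
\[
Y(x)\geq\E\, Y(X_{s\wedge\tau})\geq\mathbb P(\tau\leq s)\min_KY-C'\,\E[V(X_s);\tau>s].
\]
The last expectation is at most $\big(C_x(1+s)\mathbb P(\tau>s)\big)^{1/2}$, which tends to $0$ as $s\to+\infty$ because $\E\tau<\infty$. So $Y$ attains its minimum in $K$, contradicting $L^*Y<0$.
\end{proof}

Suppose now that $\om$ is bounded and of class $C^2$, that $a,b,l$ are continuous in $\overline\om\times A$, and that for some $\kappa,B>0$
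\begin{equation}\label{geom}
L_\alpha d\geq(1+\kappa)\,\frac{aDd\cdot Dd}{d}-Bd\qquad\text{near }\de\om,\text{ for all }\alpha .
\end{equation}
This says that $L_\alpha d^{-\kappa}\leq\kappa Bd^{-\kappa}$, so \eqref{inv} holds. Condition \eqref{geom} is implied by \eqref{ccrcond}. It also holds if $\sigma,b$ are Lipschitz continuous, $\de\om$ is of class $C^{2,1}$, and the usual invariance conditions $\sigma^TDd=0$, $L_\alpha d\geq0$ are satisfied on $\de\om$. The rate at which the state is repelled from the boundary is the lower semicontinuous function
\[
\Lambda(\bar x,\bar\alpha):=\liminf_{(x,\alpha)\to(\bar x,\bar\alpha)}L_\alpha(\log d)(x)\in[-B,+\infty],\qquad(\bar x,\bar\alpha)\in\de\om\times A .
\]
Let $\mathcal M$ be the set of probability measures $\mu$ on $\de\om\times A$ such that
\[
\int L_\alpha\phi\,d\mu=0\quad\text{for all }\phi\in C^2(\R^N),\qquad\int\Lambda\,d\mu\leq0 .
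\]
These are the stationary regimes on the boundary with nonpositive normal Lyapunov exponent. We put
\[
c_\de:=\sup_{\mu\in\mathcal M}\Big(-\int l\,d\mu\Big),\qquad\sup\emptyset:=-\infty .
\]

\begin{proposition}\label{exponent}
In this setting $c\geq-\max l$, and $c>c_\de$ implies \eqref{T}.
\end{proposition}

\begin{proof}
Suppose that $v$ is bounded from above and $H[v]\leq-\max l-\delta$ with $\delta>0$. Then $L_\alpha v\geq\delta$, and $v+\delta t$ violates Lemma \ref{mp}. This proves the first claim.

Take continuous functions $\Lambda_j\uparrow\Lambda$, and define $\mathcal M_j$ and $c_j$ as above with $\Lambda_j$ in place of $\Lambda$. The sets $\mathcal M_j$ are weakly compact and decrease to $\mathcal M$. Hence $c_j\downarrow c_\de$, and we can fix $j$ with $c_j<c$. By the minimax theorem \cite{sion}, with $\mu$ ranging over all probability measures on $\de\om\times A$,
\[
\inf_{p\geq0,\ \phi}\ \max_{\de\om\times A}\big(L_\alpha\phi-p\Lambda_j-l\big)
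=\sup_\mu\inf_{p\geq0,\ \phi}\int\big(L_\alpha\phi-p\Lambda_j-l\big)\,d\mu=c_j .
\]
Choose $p$ and $\phi$ for which the maximum on the left is smaller than $c$. Take $V\in C^2(\om)$ equal to $-p\log d+\phi+\text{const}$ near $\de\om$ and such that $V\geq1+2p/\kappa$. Then $\limsup_{x\to\de\om}H[-V]<c$. Writing $q:=d^{-2}aDd\cdot Dd$, we get from \eqref{geom} that $L_\alpha V\leq C-p\kappa q$ near $\de\om$. There
\[
L_\alpha(V^2)\leq2V(C-p\kappa q)+4p^2q+C\leq 3CV,
\]
for a large enough $C$, and Proposition \ref{criteria}(b) applies.
\end{proof}

\section{The Cauchy problem}\label{cauchy}

We say that a function is \emph{admissible} if it is continuous in $\om\times[0,+\infty)$ and bounded from below in $\om\times[0,T]$ for every $T$.

\begin{theorem}\label{exist}
Assume \eqref{T} and let $u_0\in C(\om)\cap L^\infty(\om)$. Among the admissible solutions of \eqref{eq} with initial datum $u_0$ there is a smallest one, $u$. If $l$ is bounded, $u$ is the only solution which is bounded in $\om\times[0,T]$ for every $T$. Moreover
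\begin{equation}\label{oneside}
u(x,t+h)-u(x,t)\geq-2\|u_0\|_\infty+h\inf l\qquad\text{for }t,h\geq0 .
\end{equation}
\end{theorem}

\begin{proof}
For the bounded cost $\min\{l,n\}$, a solution $u_n$ which is bounded on bounded time intervals is obtained by exhausting $\om$, as in \cite[Theorem 4.2]{ccr}. It is unique by Lemma \ref{mp}. The $u_n$ are subsolutions of \eqref{eq} and increase with $n$. By comparison,
\[
-\|u_0\|_\infty+t\inf\min\{l,n\}\leq u_n\leq\|u_0\|_\infty+\ov_\eta+\eta t .
\]
So $u_n$ converges to an admissible solution $u$, the initial datum being preserved by local barriers. Every admissible supersolution with initial datum at least $u_0$ lies above all the $u_n$, hence above $u$. Applying this to $u(\cdot,\cdot+h)+2\|u_0\|_\infty-h\inf l$ gives \eqref{oneside}.
\end{proof}

From now on $u$ is this solution. It can be compared, in $\om$ or outside a compact set, with subsolutions bounded from above, by Lemma \ref{mp}. Being the increasing limit of the $u_n$, it can also be compared with supersolutions bounded from below.

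The following estimate is the heart of the proof. We fix $x_0\in\om$ and use the notation of Lemma \ref{barriers}.

\begin{proposition}\label{bounds}
Assume \eqref{T} and $c=0$. For every $\eta\in(0,\eps/7]$ there is $C_\eta$ such that, for all $x\in\om$ and $s,t\geq0$,
\[
v_\eta(x)-\eta|t-s|-C_\eta\leq u(x,t)-u(x_0,s)\leq\ov_\eta(x)+\eta|t-s|+C_\eta .
\]
\end{proposition}

\begin{proof}
We drop the index $\eta$ from $v_\eta,\ov_\eta,K_\eta$ and set
\[
m(t):=\inf_\om\big(u(\cdot,t)-v\big),\qquad M(t):=\sup_\om\big(u(\cdot,t)-\ov\big),\qquad D:=M-m .
\]
Since $v\leq0\leq\ov$, both $m(0)$ and $M(0)$ are finite. By \eqref{b1} and comparison,
\begin{equation}\label{mono}
m(t)+\eta t\ \text{ is nondecreasing},\qquad M(t)-\eta t\ \text{ is nonincreasing}.
\end{equation}
We claim that there is a constant $C_1$ such that
\begin{equation}\label{claim}
D(t_0+4)\leq\max\{D(t_0),\,C_1+6\eta\}\qquad\text{for all }t_0\geq0 .
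\end{equation}
After shifting time and subtracting a constant from $u$, we may assume that $t_0=0$ and $m(0)=0$. There are two cases.

\smallskip
Case 1. \emph{$u-v\geq\eps$ in $K\times[3,4]$.}
By \eqref{b2}, the function $v-3\eta+\eps(t-3)$ is a subsolution outside $K$. It lies below $u$ at $t=3$, by \eqref{mono}, and in $K\times[3,4]$. Hence $m(4)\geq\eps-3\eta$. Since $M(4)\leq M(0)+4\eta$, we get $D(4)\leq D(0)+7\eta-\eps\leq D(0)$.

\smallskip
Case 2. \emph{$u-v<\eps$ at some point of $K\times[3,4]$.}
The function $f:=u-v+5\eta$ is nonnegative in $\om\times[0,5]$. If $\cL$ is optimal for $u$, then $f_t-\cL f=l+\cL v$. The coefficients and the right-hand side are bounded on compact subsets of $\om$, independently of $t_0$. The Harnack inequality therefore gives $C_1$, independent of $t_0$, such that $u-\ov\leq C_1$ in $K\times[1,2]$. By \eqref{b2}, the function
\[
\ov+\max\{M(0)+\eta,\,C_1+\eps\}-\eps(t-1)
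\]
is a supersolution outside $K$. It lies above $u$ at $t=1$ and in $K\times[1,2]$. Hence $M(2)\leq\max\{M(0)+\eta-\eps,\,C_1\}$. By \eqref{mono}, $M(4)\leq M(2)+2\eta$ and $m(4)\geq-4\eta$. Thus $D(4)\leq\max\{D(0)+7\eta-\eps,\,C_1+6\eta\}$, and \eqref{claim} is proved.

\smallskip
By \eqref{mono} and \eqref{claim}, $D$ is bounded from above in $[0,+\infty)$. Since
\[
m(t)+v(x_0)\leq u(x_0,t)\leq M(t)+\ov(x_0),
\]
the three functions $m(t)$, $M(t)$ and $u(x_0,t)$ stay within a bounded distance of each other. Then \eqref{mono} yields $|u(x_0,t)-u(x_0,s)|\leq\eta|t-s|+C$. The statement follows from $v+m(t)\leq u(\cdot,t)\leq\ov+M(t)$.
\end{proof}

\section{Boundary behavior of the corrector}\label{bdry}

In this section we work in the framework of \cite{ccr}. The domain is bounded and of class $C^2$. The coefficients are continuous in $\overline\om\times A$, with $\sigma\in C^\beta(\overline\om)$ and $b,l\in C^\nu(\overline\om)$ uniformly in $\alpha$, for some $\nu\in(0,1]$, and \eqref{ccrcond} holds. By \cite[Proposition 5.2]{ccr}, the problem $H[\chi]=c$ has a bounded solution $\chi\in C^2(\om)$, unique up to additive constants. Write $\om_\delta:=\{x\in\om:d(x)<\delta\}$. For small $\delta$, \eqref{ccrcond} gives
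\begin{equation}\label{oneoverd}
L_\alpha(1/d)=-d^{-2}\big(L_\alpha d-2|\sigma^TDd|^2/d\big)<0\quad\text{in }\om_\delta .
\end{equation}

We consider the following scale invariant form of the H\"older assumptions: for $x,y$ near $\de\om$ with $d(x)\leq d(y)$, and for all $\alpha$,
\begin{equation}\label{weighted}
\begin{split}
|\sigma(x,\alpha)-\sigma(y,\alpha)|&\leq B\,d(x)^{\beta-1}|x-y|,\\
|b(x,\alpha)-b(y,\alpha)|+|l(x,\alpha)-l(y,\alpha)|&\leq B\,d(x)^{\nu-1}|x-y| .
\end{split}
\end{equation}
It holds for Lipschitz coefficients, and also if, for instance, $\sigma$ is the product of $d^\beta$ and a Lipschitz matrix. No lower bound on $a$ near $\de\om$ is required.

\begin{theorem}\label{lip}
\begin{itemize}
\item[(i)] If \eqref{ccrcond} holds with $\gamma=0$ and \eqref{weighted} is satisfied, then $\chi$ is Lipschitz continuous in $\om$.
\item[(ii)] If $L_{\bar\alpha}d=0$ on $\de\om$ for some $\bar\alpha\in A$, and $l=l(x)\geq0$ is a nonzero function in $C^\infty_c(\om)$, then $\chi$ is not Lipschitz continuous in $\om$.
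\end{itemize}
\end{theorem}

\begin{proof}
(i) Let $\theta:=\min\{\nu,2\beta-1\}$ and $q:=C_0d^{\theta-1}$. Put $r:=|x-y|$ and $Q:=q(x)+q(y)$. For $C_0$ large, \eqref{weighted} gives, omitting $\alpha$,
\begin{equation}\label{Q}
|\sigma(x)-\sigma(y)|^2+r|b(x)-b(y)|+r|l(x)-l(y)|\leq Qr^2 .
\end{equation}
Near $\de\om$ we have $L_\alpha d^\theta\geq\theta d^{\theta-1}(k_0-B^2d^{2\beta-1})$. So we can choose first $C$ and then $\delta$ in such a way that $W:=Cd^\theta$ satisfies $L_\alpha W\geq10q$ and $W\leq\log2$ in $\om_\delta$, and \eqref{oneoverd} holds. The weight $G:=3-e^W$ then satisfies
\begin{equation}\label{G}
1\leq G\leq2,\qquad L_\alpha G\leq-10q-\tfrac12|\sigma^TDG|^2\qquad\text{in }\om_\delta .
\end{equation}

Since $\chi$ is bounded and locally Lipschitz continuous, there is $M\geq1$ such that $|\chi(x)-\chi(y)|\leq Mr$ whenever $d(x)\geq\delta$ or $d(y)\geq\delta$. For $\eps>0$ and $0<d(x),d(y)\leq\delta$ consider
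\[
\Psi(x,y):=\chi(x)-\chi(y)-M\big(G(x)+G(y)\big)r-\frac{\eps}{d(x)}-\frac\eps{d(y)} .
\]
Suppose that $\sup\Psi>0$. The supremum is attained, necessarily at a pair of distinct points $x,y\in\om_\delta$. Let $\alpha$ attain the supremum in $H[\chi](y)$, and define on $\om\times\om$ the degenerate elliptic operator
\[
\mathbb L:=\tr(\Sigma\Sigma^TD^2)+b(x,\alpha)\cdot D_x+b(y,\alpha)\cdot D_y,\qquad
\Sigma:=\begin{pmatrix}\sigma(x,\alpha)\\ \sigma(y,\alpha)\end{pmatrix}.
\]
At the maximum point, $\mathbb L\Psi\leq0$. On the other hand, the equation for $\chi$ and \eqref{Q} give
\[
\mathbb L\big(\chi(x)-\chi(y)\big)\geq l(y,\alpha)-l(x,\alpha)\geq-Qr,\qquad
\mathbb Lr\leq Qr,\qquad|\Sigma^TDr|\leq\sqrt Q\,r .
\]
Let $s_x$ and $s_y$ be the values of $|\sigma^TDG|$ at $x$ and $y$. By \eqref{G},
\[
\mathbb L\big((G(x)+G(y))r\big)\leq r\Big(-10Q-\tfrac12(s_x^2+s_y^2)+4Q+2(s_x+s_y)\sqrt Q\Big)\leq-2Qr .
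\]
Together with \eqref{oneoverd}, this yields $\mathbb L\Psi\geq(2M-1)Qr>0$, a contradiction. Hence $\Psi\leq0$. Letting $\eps\to0$, we find that $\chi$ is Lipschitz continuous with constant $4M$.

(ii) We first show that $c<0$. Otherwise $\cL\chi=-l-c\leq0$, where $\cL$ is optimal for $\chi$. By \eqref{oneoverd}, $\chi+\eps/d$ has no local minimum in $\om_\delta$, so $\chi$ attains its infimum in $\{d\geq\delta\}$. The strong maximum principle then makes $\chi$, and therefore $l$, constant, which is false.

Thus $L_{\bar\alpha}\chi\geq-c>0$ near $\de\om$. Suppose that $\chi$ has Lipschitz constant $M$, and let $f:=\chi-(M+1)d$. Since $L_{\bar\alpha}d\to0$ at $\de\om$, we have $L_{\bar\alpha}f>0$ in $\om_\delta$ for small $\delta$. Then $f-\eps/d$ has no local maximum in $\om_\delta$, and so $\sup_{\om_\delta}f=\max_{\{d=\delta\}}f$. This is impossible, because $f$ strictly increases along every normal segment directed towards $\de\om$.
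\end{proof}

\begin{remark}
Suppose that $\sigma$ and $b$ satisfy \eqref{weighted} and that, for each $\alpha$, the function $L_\alpha d$ is either everywhere positive or identically zero on $\de\om$. By Theorem \ref{lip}, the corrector is Lipschitz continuous for all smooth costs if and only if the first alternative holds for every $\alpha$.

If $\sigma,b,l$ are Lipschitz continuous and $\de\om$ is of class $C^{2,1}$, then $\chi$ is always Lipschitz continuous. Indeed $L_\alpha d$ is then Lipschitz continuous, so \eqref{ccrcond} gives $L_\alpha d\geq k_0s^\gamma-Cs$ on $\de\om$ for all small $s>0$. Since $\gamma<1$, condition \eqref{ccrcond} holds with $\gamma=0$ as well.
\end{remark}

\section{Convergence result}\label{conv}

We return to the general setting. The last ingredient is a Liouville property for critical subsolutions.

\begin{lemma}\label{liouville}
Assume \eqref{T} and $c=0$. Let $\mathcal S$ be the set of all $w\in C^2(\om)$ such that $H[w]\leq0$ and $w-\ov_\eta$ is bounded from above for every $\eta\in(0,\eps/7]$. Any two elements of $\mathcal S$ differ by a constant.
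\end{lemma}

\begin{proof}
Let $w\in\mathcal S$ and $f:=\ov_\eta-w$, and let $\cL$ be optimal for $\ov_\eta$. By \eqref{lin}, \eqref{b1} and \eqref{b3}, we have $\cL f\leq\eta$ in $\om$ and $\cL f\leq-\delta$ outside $K_0$, for some $\delta>0$. Apply Lemma \ref{mp} to $\delta t-f$ on the time interval $[-n,0]$ and let $n\to\infty$. This gives $f\geq\min_{K_0}f$.

So $f-\min_{K_0}f$ is nonnegative and vanishes at a point of $K_0$, a set which does not depend on $\eta$. By the weak Harnack inequality it tends to $0$ locally in measure as $\eta\to0$. In other words, there are constants $\gamma_\eta(w)$ such that $\ov_\eta-\gamma_\eta(w)\to w$ locally in measure. For $w_1,w_2\in\mathcal S$, the difference $w_1-w_2$ is then the limit of the constants $\gamma_\eta(w_2)-\gamma_\eta(w_1)$.
\end{proof}

\begin{theorem}\label{main}
Assume \eqref{T} and fix $x_0\in\om$. There exists $\chi\in C^2(\om)$, with $H[\chi]=c$ and $\chi(x_0)=0$, such that the following holds. For every $u_0\in C(\om)\cap L^\infty(\om)$, the solution $u$ of Theorem \ref{exist} satisfies, as $t\to+\infty$,
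\[
u(\cdot,t)-u(x_0,t)\to\chi\quad\text{in }C^2_{\rm loc}(\om),\qquad u_t(\cdot,t)\to-c\quad\text{locally uniformly in }\om .
\]
\end{theorem}

\begin{proof}
Let $c=0$. By Proposition \ref{bounds}, every sequence $t_n\to+\infty$ has a subsequence along which $u(\cdot,t_n+\cdot)-u(x_0,t_n)$ converges in $C^{2,1}_{\rm loc}(\om\times\R)$. We call any function $U$ so obtained a \emph{limit solution}. It solves the equation in $\om\times\R$ and, for every $\eta\in(0,\eps/7]$,
\begin{equation}\label{Ubound}
v_\eta(x)-\eta|t|-C_\eta\leq U(x,t)\leq\ov_\eta(x)+\eta|t|+C_\eta .
\end{equation}
It is enough to prove that all limit solutions, for all $u_0$, coincide with one and the same function of $x$. Fix $h>0$, and let $v$ and $K$ be the $v_\eta$ and $K_\eta$ corresponding to $\eta=\eps/7$. Put
\[
\kappa:=\liminf_{t\to+\infty}\ \min_K\big(u(\cdot,t+h)-u(\cdot,t)\big),
\]
which is finite by Proposition \ref{bounds}.

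\medskip
Step 1. \emph{For every limit solution $U$, the function $z:=U(\cdot,\cdot+h)-U$ satisfies $z\geq\kappa$ in $\om\times\R$.}

\smallskip\noindent
The inequality holds in $K\times\R$ by the definition of $\kappa$. Moreover $z$ is bounded from below, by \eqref{oneside}. Let $\cL$ be optimal for $U(\cdot,\cdot+h)$, and set
\[
Y:=U(\cdot,\cdot+h)-v-\tfrac\eps2t .
\]
By \eqref{lin} and \eqref{b2},
\[
z_t-\cL z\geq0\ \text{ in }\om\times\R,\qquad Y_t-\cL Y\geq\tfrac\eps2\ \text{ in }(\om\setminus K)\times\R .
\]
Fix $T\in\R$. By \eqref{Ubound}, $Y$ is bounded from below for $t\leq T$, say by $-C_T$, and $\inf_\om Y(\cdot,t)\to+\infty$ as $t\to-\infty$. For $\theta>0$ we apply Lemma \ref{mp} to $-(z+\theta Y)$ on $[t_0,T]$ and let $t_0\to-\infty$. We obtain $z+\theta Y\geq\kappa-\theta C_T$ for $t\leq T$. The claim follows as $\theta\to0$.

\medskip
Step 2. \emph{Every limit solution is nondecreasing in time.}

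\smallskip\noindent
Take a sequence $t_n$ realizing the lower limit in the definition of $\kappa$, and a corresponding limit solution $U$. By Step 1, $z$ attains its minimum $\kappa$ at a point of $K\times\{0\}$. The strong maximum principle gives $z\equiv\kappa$ for $t\leq0$. Hence $U(x_0,-nh)=-n\kappa$ for all integers $n\geq0$. By \eqref{Ubound}, $|\kappa|\leq\eta h$ for every small $\eta$, so $\kappa=0$. Since $h$ is arbitrary, Step 1 shows that $U_t\geq0$ for all limit solutions.

\medskip
Step 3. \emph{Identification of the limit.}

\smallskip\noindent
Let $U$ be a limit solution. For each $t$ we have $H[U(\cdot,t)]=-U_t\leq0$, so $U(\cdot,t)\in\mathcal S$ by \eqref{Ubound}. By Lemma \ref{liouville}, $\mathcal S$ contains exactly one function $\chi$ vanishing at $x_0$, and $\chi$ does not depend on $u_0$. Thus $U(x,t)=\chi(x)+f(t)$ with $f(0)=0$. The equation reads $f'(t)=-H[\chi](x)$, so both sides are constant. This constant vanishes by \eqref{Ubound}. Therefore $H[\chi]=0$ and $U=\chi$.
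\end{proof}

Theorem \ref{main} and Proposition \ref{exponent} give at once the following.

\begin{corollary}\label{smooth}
Let $\om$ be bounded and of class $C^2$, let $a,b,l$ be continuous in $\overline\om\times A$, and assume \eqref{geom}. Then the conclusion of Theorem \ref{main} holds whenever $c>c_\de$. In particular, it holds for every cost if all the stationary regimes on $\de\om$ have a positive normal Lyapunov exponent.
\end{corollary}

Under \eqref{ccrcond} one has $\Lambda\equiv+\infty$, hence $c_\de=-\infty$. In that case the barriers of \cite{ccr} give in addition that $u+ct$ converges, uniformly in $\om$.

\begin{corollary}\label{rvi}
Assume that $c>-\infty$ and that the cost is near-monotone, in the sense that $\liminf_{x\to\de\om}\min_\alpha l(x,\alpha)>-c$. Then the conclusion of Theorem \ref{main} holds, and $\chi$ is bounded from below. Moreover
\[
\varphi(x,t):=u(x,t)-\int_0^te^{s-t}u(x_0,s)\,ds
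\]
solves the relative value iteration $\varphi_t+H[\varphi]+\varphi(x_0,t)=0$, $\varphi(\cdot,0)=u_0$, and $\varphi(\cdot,t)\to\chi-c$ in $C^2_{\rm loc}(\om)$.
\end{corollary}

\begin{proof}
Proposition \ref{criteria}(b) applies with $V\equiv1$. By Lemma \ref{disc}, the functions in \eqref{T}, and hence the $v_\eta$, can be taken bounded. So $\chi$ is bounded from below by \eqref{Ubound}. The equation for $\varphi$ follows by differentiation. Finally, $y(t):=\varphi(x_0,t)$ satisfies $y'+y=u_t(x_0,t)\to-c$, whence $y(t)\to-c$.
\end{proof}

\begin{remark}\label{linear}
If $A$ is a singleton and $l$ is bounded, \eqref{T} is equivalent to the positive recurrence of the diffusion. Indeed, under \eqref{T} the function $\ov_\eta-v_\eta\geq0$ satisfies $L(\ov_\eta-v_\eta)\leq-2\eps$ outside a compact set, which is Foster's criterion. Conversely, a positive recurrent diffusion has a Lyapunov function as in Proposition \ref{criteria}(a), see \cite[Chapter 3]{abg}.
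\end{remark}

\begin{remark}\label{examples}
Both of the following examples have a single control, $\om=\R$ and $u_0=0$.

The term $u(x_0,t)$ in Theorem \ref{main} cannot be replaced by $-ct$ plus a constant. Take
\[
Lu=u''-\frac{2x}{1+x^2}\,u',\qquad l=-L(x^2)=\frac{2x^2-2}{1+x^2}.
\]
The invariant measure is the Cauchy distribution, and $l$ has zero mean with respect to it. Hence $c\geq0$. Since $l\to2$ at infinity, Corollary \ref{rvi} applies, and it gives $c=0$. However, $u(x,t)=x^2-\E_xX_t^2\to-\infty$, because the Cauchy distribution has no second moment. In the variable $\tanh x$, this is an equation in a bounded interval with Lipschitz drift and diffusion.

Assumption \eqref{T} cannot be dropped. If $Lu=u''+u'$ and $l=\sin\log(1+x^2)$, then $X_t/t\to1$ almost surely. So $u_t(x,t)=\sin(2\log t)+o(1)$, and neither $u_t$ nor $u/t$ has a limit. We do not know a general description of the large time behavior when \eqref{T} fails.
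\end{remark}

\end{document}
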